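\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Regularity of the interface in the Hele-Shaw problem\\ with a source and a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak solutions of the Hele-Shaw problem with a bounded source $f$ and a smooth drift $b$ are studied under the condition $f-\Div b\geqslant \mathrm{const}>0$. It is proved that, outside the initial support, the time at which the saturated zone reaches a trajectory of the drift is a locally Lipschitz function. No flatness of the interface is assumed, changes of topology are allowed, and the Lipschitz class cannot be replaced by $C^1$. For H\"older sources it is shown that the interface is of class $C^{1,\beta}$ outside a singular set, whose $(d-2)$-dimensional measure vanishes at almost every time. In the plane, therefore, there are no singular points at almost every time. The results apply to tumour growth with a diffusing nutrient and to congested crowd motion.

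\noindent
\textit{Keywords: Hele-Shaw flow, drift, tumour growth, hitting time, one-sided estimates, obstacle problem.}
\end{abstract}

\section{Introduction}

We consider the free boundary problem
\begin{equation}\label{HS}
\partial_t\rho+\Div(\rho b)=\Delta p+f\rho,\qquad 0\leqslant\rho\leqslant1,\quad p\geqslant0,\quad p(1-\rho)=0
\end{equation}
in $\mathbb R^d\times(0,T)$, $d\geqslant2$, with $\rho(\cdot,0)=\rho_0$. The density $\rho$ is carried by the drift $b$ and grows at the rate $f$. The pressure $p$ prevents it from exceeding $1$.

The medium thus has two phases. In the saturated zone $\{\rho=1\}$ the pressure solves $-\Delta p=f-\Div b$, and elsewhere it vanishes. Components of the saturated zone may merge and holes in it may close, so the interface between the phases develops singularities even for smooth data. The questions are whether the interface can stall, and how often it is singular.

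Two models lead to \eqref{HS}. In the mechanical theory of tumour growth \cite{PQV,JKT} the source is a nutrient which diffuses and is consumed:
\begin{equation}\label{tumour}
b=0,\qquad f=n,\qquad \partial_tn-\Delta n=-n\rho .
\end{equation}
In the theory of congested crowd motion \cite{MRS,AKY,KPW} one takes $f=0$ and $b=-\nabla V$ with a given potential $V$. We refer to these papers for the construction of solutions.

Throughout, $b\in C^\infty(\mathbb R^d\times[0,T];\mathbb R^d)$ is globally Lipschitz in $x$, $f$ is bounded and measurable, and
\begin{equation}\label{compress}
g:=f-\Div b\geqslant g_0>0 .
\end{equation}
A \emph{weak solution} is a pair $\rho\in L^\infty(\mathbb R^d\times(0,T))$, $p\in L^2(0,T;H^1(\mathbb R^d))$ with bounded supports, which satisfies the equation and the initial condition in the sense of distributions and the constraints almost everywhere. Let $X(y,t)$ be the flow of $b$, so that $\partial_tX=b(X,t)$ and $X(y,0)=y$. Put
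\begin{equation}\label{w}
w(y,t)=\int_0^tp(X(y,s),s)\,ds,\qquad \theta(y)=\sup\{t\in[0,T]:\ w(y,t)=0\}.
\end{equation}
We shall see that $w$ is continuous, so that the \emph{hitting time} $\theta$ is defined everywhere. A discontinuity of $\theta$ corresponds to an interface at rest relative to the drift. A Lipschitz bound for $\theta$ is a lower bound for its relative speed.

For the classical Hele-Shaw flow there is no drift and no source near the interface, and $w$ solves the obstacle problem $\Delta w=\chi_{\{w>0\}}$ \cite{EJ}. Caffarelli's theory \cite{C98} then applies, and $\theta$ is Lipschitz. Monneau \cite{M03} proved that in the plane almost every time is free of singular points. Figalli, Ros-Oton and Serra \cite{FRS} extended this to $d\leqslant4$.

When the source acts up to the interface, the right-hand side of the obstacle problem depends on $\theta$ itself. Pressure-dependent sources were treated in \cite{MPQ} and non-diffusing nutrients in \cite{JKT}. For \eqref{tumour} the closest work is that of Collins, Jacobs and Kim \cite{CJK}. Using a Hopf--Lax type formula for the pressure, they proved that $\theta$ is H\"older continuous with an exponent depending on $d$, and deduced partial regularity of the interface. To our knowledge, the Lipschitz continuity of $\theta$ through singular points and the analogue of Monneau's theorem have remained open for this model.

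With a drift, integration in time no longer gives a standard obstacle problem, and less is known. Kim and Zhang \cite{KZ} showed that an interface close to a Lipschitz graph of small slope is itself Lipschitz, and that for smooth coefficients the pressure is then non-degenerate; see also \cite{Z}. We know of no regularity theory for a general drift that does not start from a geometric assumption of this kind.

In the present paper we settle these questions under the condition \eqref{compress}. For every weak solution, $\theta$ is locally Lipschitz in the region invaded outside $\supp\rho_0$ (Theorem~\ref{thm:lip}). If $f$ is H\"older continuous in $x$, the interface there is $C^{1,\beta}$ outside a singular set $\Sigma_t$, and $\mathcal H^{d-2}(\Sigma_t)=0$ for almost every $t$ (Theorem~\ref{thm:sing}). Both theorems also hold where the interface advances into a non-zero, H\"older continuous, unsaturated density. We do not prove $C^\infty$ regularity, or the absence of singular points at almost every time for $d=3,4$.

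The argument has a parallel in the work of Apushkinskaya, Tikhomirov and Uraltseva \cite{ATU} on the heat equation with hysteresis. They use the fact that a monotone interface is crossed at most once by each line parallel to the time axis. This gives a \emph{one-sided} estimate of the difference quotients in $t$, and one side is enough to pass from a H\"older interface to a Lipschitz one. They also exclude, by the Hopf lemma, motionless pieces of an interface on which the gradient vanishes. These two ideas have analogues here along the trajectories of $b$. In our problem $\nabla w$ vanishes on the whole interface, so the spatial transversality of \cite{ATU} is absent, and space and time exchange roles. The one-sided estimate becomes a positive lower bound for the time difference quotients of $\sqrt w$, and it is compared with an upper bound for the growth of $w$ in space.

Two main steps are needed. One is a Hopf lemma that holds at regular and singular points alike and requires only integral smallness of the error in the obstacle problem. Its proof joins Caffarelli's auxiliary function \cite{C98} with a dyadic iteration of the type used for boundary point lemmas and boundary Harnack inequalities \cite{N12,AS}. The other is the control of a memory term, containing $D^2w$, which is produced by the drift.

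\medskip
We use the following notation:

\noindent $B_r(z)$ is an open ball in $\mathbb R^d$, and $B_r=B_r(0)$;

\noindent $\chi_D$ is the indicator of $D$, and $\mathcal H^k$ is the Hausdorff measure;

\noindent $v_+=\max\{v,0\}$ and $v_{(h)}(y,t)=h^{-1}\big(v(y,t+h)-v(y,t)\big)$;

\noindent $q=2d$, so that $W^{2,q}\subset C^{1,1/2}$ on balls, and
$$
\|v\|_{z,r}=\Big(\frac1{|B_r|}\int_{B_r(z)}|v|^q\Big)^{1/q}.
$$
The letters $c$ and $N$, with or without indices, stand for positive constants.

\medskip
We need two facts about linear equations. Let $L=a^{ij}\partial_{ij}+a^i\partial_i$ be uniformly elliptic with smooth coefficients. If $v\in W^{2,q}(B_{4r}(z))$, $r\leqslant2$, $v\geqslant0$ and $v(z)=0$, then
\begin{equation}\label{harnack}
r^{-2}\sup_{B_r(z)}v+r^{-1}\sup_{B_r(z)}|\nabla v|+\|D^2v\|_{z,r}\leqslant N\|Lv\|_{z,4r}.
\end{equation}
Here $N$ depends only on $d$, the ellipticity constant and the $C^1$ norms of the coefficients. This follows from the Harnack inequality and the interior $W^{2,q}$ estimate \cite[Theorems 9.11, 9.20, 9.22]{GT}.

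Next, let $G\subset B_1$ be open, and let $\psi\in H^1(G)\cap C(G)$ have non-positive upper limit at each point of $\partial G$. If $\Delta\psi\geqslant h_0+\Div h_1$ weakly in $G$, then \cite[Theorem 8.16]{GT}
\begin{equation}\label{maxpr}
\sup_G\psi\leqslant N(d)\big(\|h_0\|_{L^q(G)}+\|h_1\|_{L^q(G)}\big).
\end{equation}

In \S\ref{sec:mono} we show that the saturated zone grows along trajectories and derive the equation for $w$. The Hopf lemma is proved in \S\ref{sec:hopf}. In \S\ref{sec:lip} we obtain the one-sided estimates and the Lipschitz continuity of $\theta$. Singular points are studied in \S\ref{sec:sing}. In \S\ref{sec:patch} the results are specialized to patches and to the two models above.

\section{On the monotonicity of the saturated zone}\label{sec:mono}

From now on $\rho$, $p$ and $g$ are regarded as functions of $(y,t)$ through $x=X(y,t)$. The equation in \eqref{HS} becomes
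\begin{equation}\label{lagr}
\partial_t\rho=L_tp+g\rho,\qquad L_tv=J^{-1}\Div(Ja\nabla v),
\end{equation}
where $J=\det D_yX$ and $a=(D_yX)^{-1}(D_yX)^{-\top}$. Thus $L_t$ is the Laplacian written in the coordinates $y$. We write it in non-divergence form and denote by $L_t'$, $L_t''$ the operators obtained by differentiating its coefficients in $t$.

Fix an open ball $\mathcal B$ which compactly contains the supports of $\rho(t)$ and $p(t)$ for all times. By \eqref{lagr}, $\rho$ is absolutely continuous in $t$ with values in $H^{-1}(\mathcal B)$. We use this representative. It is weakly continuous in $L^2$ and satisfies $0\leqslant\rho(t)\leqslant1$ for every $t$. The first lemma is of a standard kind, cf.\ \cite{GKM}.

\begin{lemma}\label{lem:mono}
For almost every $t$,
\begin{equation}\label{compl}
\int Ja\nabla p\cdot\nabla\zeta=\int Jg\zeta
\quad\text{if}\quad \zeta\in H^1_0(\mathcal B),\ \ \zeta\geqslant0,\ \ \zeta(1-\rho(t))=0 .
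\end{equation}
Moreover, $\rho(s)\leqslant\rho(t)$ almost everywhere whenever $s\leqslant t$.
\end{lemma}

\begin{proof}
Let $t\in(0,T)$ be such that $\rho$ is differentiable at $t$ in $H^{-1}$, and \eqref{lagr} and the constraints hold at $t$. For $\zeta$ as in \eqref{compl}, the function $s\mapsto\int\rho(s)J(t)\zeta$ attains its maximum at $s=t$. Its derivative vanishes there, which is \eqref{compl}.

Now take $\zeta=\varphi\min\{p/\lambda,1\}$ with $\lambda>0$ and $0\leqslant\varphi\in C_c^\infty(\mathcal B)$. We discard the non-negative term containing $a\nabla p\cdot\nabla p$ and use $\min\{p/\lambda,1\}\leqslant\rho$. Letting $\lambda\to0$, we get
$$
\int Ja\nabla p\cdot\nabla\varphi\leqslant\int Jg\rho\varphi .
$$
Hence $\partial_t\rho=L_tp+g\rho\geqslant0$.
\end{proof}

Monotonicity and weak continuity give $\rho\in C([0,T];L^1)$, and therefore $\rho\in C([0,T];L^q)$. The function $w$ belongs to $C([0,T];H_0^1(\mathcal B))$, and $\partial_t(L_tw)=L_tp+L_t'w$. Integrating \eqref{lagr}, we find
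\begin{equation}\label{volt}
L_tw(t)=\rho(t)-\rho_0-\int_0^tg\rho\,ds+\int_0^tL_s'w(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:volt}
Let $M_{t,s}$ be second order operators with coefficients smooth in $(y,t,s)$. Suppose that $v\in C([0,T];H^1_0(\mathcal B))$ satisfies
$$
L_tv(t)=k(t)+\int_0^tM_{t,s}v(s)\,ds .
$$
If $k\in C([0,T];L^q(\mathcal B))$, then $v\in C([0,T];W^{2,q}(\mathcal B))$. If $k\in C([0,T];C^{\gamma}(\overline{\mathcal B}))$ with $0<\gamma<1$, then $v\in C([0,T];C^{2,\gamma}(\overline{\mathcal B}))$.
\end{lemma}

\begin{proof}
The solution operator $L_t^{-1}$ of the Dirichlet problem is bounded from $H^{-1}$ to $H^1_0$, from $L^q$ to $W^{2,q}$, and from $C^\gamma$ to $C^{2,\gamma}$ \cite[Theorems 8.3, 9.15, 6.14]{GT}. In each case it is norm continuous in $t$. So the equation
$$
v(t)=L_t^{-1}k(t)+\int_0^tL_t^{-1}M_{t,s}v(s)\,ds
$$
is a Volterra equation with a bounded continuous kernel in each of the spaces $H^1_0$, $W^{2,q}\cap H^1_0$ and $C^{2,\gamma}\cap H^1_0$. Successive approximations give a continuous solution in the required space. By Gronwall's lemma in $H^1_0$ it coincides with $v$.
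\end{proof}

Applying the lemma to \eqref{volt}, we obtain
\begin{equation}\label{wreg}
w\in C([0,T];W^{2,q}(\mathcal B)).
\end{equation}
In particular, $w$ and $\nabla w$ are continuous. Since $w$ is non-negative and non-decreasing in $t$, we have $w(y,t)>0$ exactly when $t>\theta(y)$. Set
$$
\chi=\chi_{\{w>0\}},\qquad m(y,t)=1-\rho_0(y)\exp\int_0^tg(y,s)\,ds .
$$
Here $1-m$ is the density that would be observed without pressure. The function $m$ does not exceed $1$ and is non-increasing in $t$.

\begin{lemma}\label{lem:obst}
For every $t$, almost everywhere in $\mathcal B$, we have $\rho=1-m+m\chi$ and
\begin{equation}\label{obst}
L_tw=m\chi+F,\qquad F(t)=\int_0^t\big(L_s'w-gm\chi\big)(s)\,ds .
\end{equation}
The integrand at time $s$ vanishes almost everywhere on $\{\theta\geqslant s\}$. For almost every $t$,
\begin{equation}\label{super}
-L_tp=g\geqslant g_0\quad\text{in the open set }\{w(t)>0\}.
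\end{equation}
\end{lemma}

\begin{proof}
For almost every $s\leqslant t$, Lemma~\ref{lem:mono} gives
$$
0\leqslant p(s)(1-\rho(t))\leqslant p(s)(1-\rho(s))=0 .
$$
Integration in $s$ shows that $\rho(t)=1$ on $\{w(t)>0\}$. Now \eqref{super} follows from \eqref{compl}.

On the set $Z=\{w(t)=0\}=\{\theta\geqslant t\}$ all the functions $w(s)$, $s\leqslant t$, vanish. Their first and second derivatives then vanish almost everywhere on $Z$. So \eqref{volt} reduces on $Z$ to $\rho(s)=\rho_0+\int_0^sg\rho$ for $s\leqslant t$, whence $\rho(t)=1-m(t)$ there. This proves the formula for $\rho$ and the assertion about the integrand. Substituting the formula into \eqref{volt} and using $\partial_t(1-m)=g(1-m)$, we arrive at \eqref{obst}.
\end{proof}

\section{On the Hopf lemma at a fixed time}\label{sec:hopf}

By \eqref{super}, the time derivative $p=\partial_tw$ is a supersolution in $\{w>0\}$. We want to bound it from below by the distance to the interface, about whose shape we know nothing so far. The equation for $w$ takes the place of geometric information, and the derivatives of $w$ serve as barriers.

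\begin{lemma}\label{lem:hopf}
There are positive constants $\omega_*$, $c_0$, $A$, depending only on $d$, with the following property. Let $u\in W^{2,q}(B_8)$, $u\geqslant0$, $u(0)=0$, $D=\{u>0\}$, and
$$
\Delta u=\chi_D+E\quad\text{in }B_8,\qquad \|E\|_{0,r}\leqslant\omega_*\quad\text{for }0<r\leqslant8 .
$$
Let $P\in H^1(B_8)\cap C(D)$, $P\geqslant0$, and $-\Delta P\geqslant1$ in $D$. If $0<|\xi|\leqslant1/2$ and $B_{|\xi|}(\xi)\subset D$, then
\begin{equation}\label{hopf}
P(\xi)\geqslant c_0|\xi|\exp\Big(-A\sum_{k\geqslant0,\ 2^{-k}\geqslant|\xi|}\|E\|_{0,2^{-k}}\Big)\geqslant\frac{c_0}2|\xi|^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $r_k=2^{-k}$, $\omega_k=\|E\|_{0,r_k}$ and
$$
u_k(x)=\frac{u(r_kx)}{r_k^2},\quad P_k(x)=\frac{P(r_kx)}{r_k},\quad E_k(x)=E(r_kx),\quad D_k=\{u_k>0\}.
$$
We take $\omega_*\leqslant1$. By \eqref{harnack}, the norms of $u_k$ in $C^{1,1/2}(B_2)$ are bounded by some $N_0=N_0(d)\geqslant1$. Fix
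$$
\sigma=\frac1{64dN_0},\qquad \eta=\frac{\sigma}{3(d+1)},
$$
and require that $\omega_*\leqslant\eta$.

\textbf{Step 1.} Suppose that $|\nabla u_k|\leqslant KP_k+\eta$ in $D_k\cap B_1$ for some $K>0$. We claim that
\begin{equation}\label{mean}
KP_k(x)\geqslant\eta\qquad\text{whenever }B_\sigma(x)\subset D_k\cap B_1 .
\end{equation}
Indeed, test the equation $\Delta u_k=1+E_k$ in $B_\sigma(x)$ with the function $\sigma-|\cdot-x|$. Its gradient has length $1$, and its mean value is $\sigma/(d+1)=3\eta$. The mean of $|E_k|$ over $B_\sigma(x)$ is at most $\sigma^{-d/q}\omega_k=\sigma^{-1/2}\omega_k$. Hence the mean of $|\nabla u_k|$ is at least $3\eta-\sigma^{1/2}\omega_*\geqslant2\eta$, and the mean of $KP_k$ is at least $\eta$. Since $P_k$ is superharmonic in $D_k$, \eqref{mean} follows.

\textbf{Step 2.} We prove by induction that
\begin{equation}\label{ind}
|\nabla u_k|\leqslant K_kP_k+\eta_k\quad\text{in }D_k\cap B_1,
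\end{equation}
where
$$
\eta_0=\eta,\qquad \eta_{k+1}=N_1\omega_k,\qquad K_{k+1}=(1+N_2\eta_k)K_k,\qquad N_2=\frac{64dN_0}{\eta}.
$$
The constants $K_0$ and $N_1\geqslant1$ will depend only on $d$. We require $\omega_*\leqslant\eta/N_1$, so that $\eta_k\leqslant\eta<1$ for all $k$.

Let $k=0$, and let $x\in B_1$ be a point with $|\nabla u(x)|>\eta$. Since $\nabla u=0$ outside $D$, the ball about $x$ of radius $\sigma_0=(\eta/N_0)^2$ lies in $D$. Comparison in this ball gives $P(x)\geqslant\sigma_0^2/(2d)$. So \eqref{ind} holds with $K_0=2dN_0/\sigma_0^2$.

Assume \eqref{ind} for some $k$. Take $x_1\in D_k\cap B_{1/2}$ and a unit vector $e$. In $G=D_k\cap B_{1/4}(x_1)$ consider
$$
\psi=\partial_eu_k-K_{k+1}P_k+64d\,\eta_k\Big(u_k-\frac{|x-x_1|^2}{2d}\Big).
$$
Since $\Delta u_k=1+E_k$ and $\Delta P_k\leqslant0$ in $G$, we have there
$$
\Delta\psi\geqslant\partial_eE_k+64d\,\eta_kE_k .
$$
At points of $\partial G\setminus D_k$ both $u_k$ and $\nabla u_k$ vanish, and the upper limit of $\psi$ is non-positive because $P_k\geqslant0$. The rest of $\partial G$ lies in $D_k\cap\partial B_{1/4}(x_1)$, where \eqref{ind} gives
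$$
\psi\leqslant\eta_k\big(64d\,u_k-1-N_2K_kP_k\big).
$$
If $u_k(x)\leqslant1/(64d)$, the right-hand side is non-positive. Otherwise $B_\sigma(x)\subset D_k\cap B_1$, because $|\nabla u_k|\leqslant N_0$ and $|x|\leqslant3/4$. Then $K_kP_k(x)\geqslant\eta$ by \eqref{mean}, and the right-hand side is non-positive by the choice of $N_2$.

Now \eqref{maxpr} yields $\psi(x_1)\leqslant\frac12N_1\omega_k$ with $N_1=N_1(d)$. As $x_1$ and $e$ are arbitrary and $u_k\geqslant0$,
$$
|\nabla u_k|\leqslant K_{k+1}P_k+\tfrac12N_1\omega_k\quad\text{in }D_k\cap B_{1/2}.
$$
Since $\nabla u_{k+1}(x)=2\nabla u_k(x/2)$ and $P_{k+1}(x)=2P_k(x/2)$, this is \eqref{ind} for $k+1$.

\textbf{Step 3.} Choose $k\geqslant0$ with $1/4<|\xi|/r_k\leqslant1/2$. Then $B_\sigma(\xi/r_k)\subset D_k\cap B_1$, and \eqref{mean} gives $P(\xi)\geqslant\eta r_k/K_k$. Also,
$$
K_k\leqslant K_0(1+N_2\eta)\exp\Big(N_1N_2\sum_{j=0}^k\omega_j\Big).
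$$
This proves the first inequality in \eqref{hopf}, with $A=N_1N_2$. The sum in \eqref{hopf} has at most $1+\log_2(1/|\xi|)$ terms. The second inequality therefore holds if we also require $A\omega_*\leqslant\frac12\ln2$.
\end{proof}

\section{On the Lipschitz continuity of the hitting time}\label{sec:lip}

Let $U\subset\mathbb R^d$ be an open set such that
\begin{equation}\label{mholder}
m\ \text{is locally H\"older continuous on }U\times[0,T].
\end{equation}
One can always take $U=\mathbb R^d\setminus\supp\rho_0$, where $m\equiv1$. Condition \eqref{mholder} also holds if $\rho_0$ is locally H\"older continuous in $U$ and
\begin{equation}\label{fholder}
f\ \text{is locally H\"older continuous in $x$, uniformly in }t .
\end{equation}
Since the continuity of $\theta$ is not yet known, we introduce
$$
\theta_-(y)=\lim_{r\to0}\inf_{B_r(y)}\theta,\qquad
\mathcal O=\{y\in U:\ \theta_-(y)<T,\ \ m(y,\theta_-(y))>0\}.
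$$
The set $\mathcal O$ consists of the points which the interface approaches before time $T$, and before they would saturate by themselves.

Fix $y_0\in\mathcal O$ and put $t_0=\theta_-(y_0)$, $\mu=m(y_0,t_0)>0$. Let $\varepsilon>0$ be so small that $t_1:=t_0+\varepsilon<T$ and $m(y_0,t_1)>\mu/2$. Then choose $R\leqslant1$ such that $\overline{B_{2R}(y_0)}\subset U\cap\mathcal B$ and
\begin{equation}\label{local}
\theta\geqslant t_0-\varepsilon\ \text{ in }B_{2R}(y_0),\qquad \mu/2\leqslant m\leqslant1\ \text{ in }B_{2R}(y_0)\times[0,t_1].
\end{equation}
Let $H$ and $\gamma$ be the H\"older constant and exponent of $m$ in this cylinder. The constants $N_3$, $N_4$, $N_5$ below depend only on $d$, $b$, $T$, $\mathcal B$ and $\sup|f|$. In particular, they do not depend on $\varepsilon$ or $R$.

We first show that the memory term $F$ is small near the zeros of $w$. The reason is that a zero of $w(t)$ is a zero of $w(s)$ at all earlier times.

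\begin{lemma}\label{lem:growth}
Let $\varepsilon$ be sufficiently small. There is $r_0\in(0,R]$ such that, if $z\in B_R(y_0)$, $t\leqslant t_1$, $w(z,t)=0$ and $r\leqslant r_0$, then
\begin{equation}\label{growth}
\sup_{B_r(z)}w(t)\leqslant N_3r^2,\qquad
\|F(t)\|_{z,r}\leqslant N_3\Big(t-\inf_{B_r(z)}\theta\Big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(r)=\sup_{s\leqslant t}\|L_sw(s)\|_{z,r}$, and let $4r\leqslant R$. Estimate \eqref{harnack} applies to each $w(s)$, $s\leqslant t$. The integrand in \eqref{obst} vanishes in $B_r(z)$ until the time $\inf_{B_r(z)}\theta$. By Minkowski's inequality,
\begin{equation}\label{Fest}
\sup_{s\leqslant t}\|F(s)\|_{z,r}\leqslant N_4\Big(t-\inf_{B_r(z)}\theta\Big)_+\big(1+\Phi(4r)\big).
\end{equation}
By \eqref{local}, $t-\inf_{B_r(z)}\theta\leqslant2\varepsilon$. If $4N_4\varepsilon\leqslant1$, then \eqref{obst} and \eqref{Fest} give
$$
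\Phi(r)\leqslant\tfrac32+\tfrac12\Phi(4r).
$$
Hence $\Phi(r)\leqslant3+2^{-j}\Phi(4^jr)$, where $j$ is chosen so that $R/4<4^jr\leqslant R$. By \eqref{wreg}, $\Phi$ is bounded on $[R/4,R]$ uniformly in $z$ and $t$. Thus there is $r_0\leqslant R/4$, independent of $z$ and $t$, such that $\Phi(4r)\leqslant4$ for $r\leqslant r_0$. Now \eqref{growth} follows from \eqref{harnack} and \eqref{Fest}.
\end{proof}

We now bring \eqref{obst} to the form used in \S\ref{sec:hopf}. Let $\Lambda\geqslant1$ be a Lipschitz constant for all the maps $X_s=X(\cdot,s)$ and their inverses, and let $0<8\Lambda\ell\leqslant r_0$. Take a time $s\leqslant t_1$ at which \eqref{super} holds, and a point $z\in B_R(y_0)$ with $w(z,s)=0$. For $\xi\in B_8$ put
\begin{equation}\label{rescale}
Y(\xi)=X_s^{-1}\big(X_s(z)+\ell\xi\big),\qquad
u(\xi)=\frac{w(Y(\xi),s)}{m(z,s)\ell^2},\qquad
P(\xi)=\frac{p(Y(\xi),s)}{g_0\ell^2}.
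\end{equation}
In $\{u>0\}$ we have $-\Delta P\geqslant1$, and $P$ is continuous because $\Delta P$ is bounded. Further, $\Delta u=\chi_{\{u>0\}}+E$, where
$$
E=\frac{(m-m(z,s))\chi+F}{m(z,s)}
$$
is evaluated at $(Y(\xi),s)$. Since $Y(B_r)\subset B_{\Lambda\ell r}(z)$, Lemma~\ref{lem:growth} yields
\begin{equation}\label{Eest}
\|E\|_{0,r}\leqslant\frac{N_5}{\mu}\Big[H(\Lambda\ell r)^\gamma+\Big(s-\inf_{B_{\Lambda\ell r}(z)}\theta\Big)_+\Big],\qquad 0<r\leqslant8 .
\end{equation}

The parameters are fixed in the following order. First we take $\varepsilon$ as above with $4N_5\varepsilon\leqslant\mu\omega_*$. Then we choose $R$ and $r_0$. Finally we take $\ell$ so small that also $2N_5H(8\Lambda\ell)^\gamma\leqslant\mu\omega_*$. With this choice $\|E\|_{0,r}\leqslant\omega_*$ for $r\leqslant8$, and Lemma~\ref{lem:hopf} applies to $u$ and $P$. Set
$$
B^*=B_{\ell/(4\Lambda)}(y_0),\qquad t_2=\min\Big\{t_1,\ \sup_{B^*}\theta\Big\}.
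$$
We can now prove the one-sided estimates of the difference quotients.

\begin{lemma}\label{lem:onesided}
There is $c>0$ such that, with $\kappa=1/4$,
\begin{equation}\label{onesided}
(w^\kappa)_{(h)}(y,t)\geqslant c\qquad\text{for }y\in B^*,\quad \theta(y)\leqslant t<t+h\leqslant t_2 .
\end{equation}
If $\theta$ is H\"older continuous in $B_{2R}(y_0)$, the same holds with $\kappa=1/2$.
\end{lemma}

\begin{proof}
Let $s<t_2$ be a time at which \eqref{super} holds, and let $y\in B^*$, $w(y,s)>0$. Among the zeros of $w(s)$ choose a point $z$ which minimizes $\delta=|X_s(y)-X_s(z)|$. By the definition of $t_2$, the function $w(s)$ has a zero in $B^*$, so $\delta\leqslant\ell/2$. Hence $|y-z|\leqslant\Lambda\delta\leqslant r_0/16$ and $z\in B_R(y_0)$.

Use \eqref{rescale} with this $z$, and put $\xi=(X_s(y)-X_s(z))/\ell$. Then $|\xi|\leqslant1/2$, and $B_{|\xi|}(\xi)\subset\{u>0\}$ by the minimality of $\delta$. From \eqref{hopf} and \eqref{growth},
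$$
p(y,s)\geqslant c\,\delta^{3/2},\qquad w(y,s)\leqslant N_3\Lambda^2\delta^2 .
$$
Suppose in addition that $\theta$ is H\"older continuous in $B_{2R}(y_0)$. Since $s\leqslant\theta(z)$, the right-hand side of \eqref{Eest} is then at most a constant times a positive power of $r$, uniformly in $z$ and $s$. The sum in \eqref{hopf} is therefore bounded, and
\begin{equation}\label{nondeg}
p(y,s)\geqslant c\,\delta .
\end{equation}

In both cases we obtain $p\geqslant c\,w^{1-\kappa}$ almost everywhere in $B^*\times(0,t_2)$. For almost every $y$, the function $w(y,\cdot)$ is absolutely continuous with derivative $p(y,\cdot)$. So $\partial_tw^\kappa\geqslant\kappa c$ almost everywhere on $(\theta(y),t_2)$. For fixed $t$ and $h$ this gives \eqref{onesided} almost everywhere in the open set $\{y\in B^*:\theta(y)<t\}$. By the continuity of $w$ it holds at every point of this set, and then also for $t=\theta(y)$.
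\end{proof}

As in \cite[\S4]{ATU}, we now estimate one value of the solution in two ways, in time and in space. Put $\theta_1=\min\{\theta,t_1\}$, and let $y,z\in B^*$ satisfy $\theta_1(y)<\theta_1(z)$. Then
$$
\theta(y)=\theta_1(y),\qquad \theta_1(z)\leqslant t_2,\qquad w(y,\theta_1(y))=w(z,\theta_1(z))=0 .
$$
Lemma~\ref{lem:onesided} bounds $w(y,\theta_1(z))$ from below, and Lemma~\ref{lem:growth} bounds it from above:
\begin{equation}\label{twoways}
c\,\big(\theta_1(z)-\theta_1(y)\big)\leqslant w^\kappa(y,\theta_1(z))\leqslant N_3^\kappa|y-z|^{2\kappa}.
\end{equation}

With $\kappa=1/4$, this shows that $\theta_1$ is H\"older continuous in $B^*$ with exponent $1/2$. By continuity, $\theta_1(y_0)=\min\{\theta_-(y_0),t_1\}=t_0<t_1$. Thus $\theta=\theta_1=\theta_-$ in a neighbourhood of $y_0$, and a smaller neighbourhood lies in $\mathcal O$.

Next we repeat the construction, taking $R$ so small that $\theta$ is H\"older continuous and less than $t_1$ in $B_{2R}(y_0)$. Then \eqref{twoways} holds with $\kappa=1/2$, so $\theta$ is Lipschitz near $y_0$.

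Finally, $m(y,t)>0$ for $y\in\mathcal O$ and $t\leqslant\theta(y)$. The formula for $\rho$ in Lemma~\ref{lem:obst} therefore identifies the saturated zone in $\mathcal O$. We have proved the following.

\begin{theorem}\label{thm:lip}
Let $(\rho,p)$ be a weak solution of \eqref{HS}, where $b$ is smooth and globally Lipschitz in $x$, $f$ is bounded, and \eqref{compress} holds. Let $U$ satisfy \eqref{mholder}; for instance, let $U=\mathbb R^d\setminus\supp\rho_0$.

Then $\mathcal O$ is open, $\theta=\theta_-$ in $\mathcal O$, and $\theta$ is locally Lipschitz in $\mathcal O$. For every $t$, the sets $\{\rho(t)=1\}\cap\mathcal O$ and $\{\theta<t\}\cap\mathcal O$ agree up to a null set.
\end{theorem}

\begin{remark}
For the model \eqref{tumour}, the theorem raises the H\"older exponent of \cite{CJK} to $1$. Inequality \eqref{nondeg} gives the linear non-degeneracy of the pressure without the flatness assumption of \cite{KZ}. On the other hand, we use \eqref{compress} and the smoothness of $b$ throughout, whereas part of \cite{KZ} applies to Lipschitz drifts.
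\end{remark}

\begin{remark}
The function $\theta$ need not be differentiable. Take $b=0$ and $f=1$, and let $\rho_0$ be the indicator of $B_1\cup\{2<|x|<3\}$. In the radial solution the ball has radius $e^{t/d}$, while the inner radius of the shell decreases. They meet on a sphere $|x|=R_*\in(1,2)$, after which the solution is an expanding ball. We have $\theta=d\ln|x|$ for $1<|x|\leqslant R_*$, and $\theta\leqslant d\ln R_*$ for $R_*\leqslant|x|<2$. So $\theta$ has a corner on this sphere.
\end{remark}

\section{On the singular points of the interface}\label{sec:sing}

Put $\Gamma_t=\mathcal O\cap\partial\{\theta<t\}$. The interface in the original coordinates is its image under the smooth diffeomorphism $X_t$. By Theorem~\ref{thm:lip}, $\theta=t$ on $\Gamma_t$.

\begin{defin}
A point $z\in\Gamma_t$ is \emph{singular} if there is a non-zero non-negative quadratic form $Q$ such that
\begin{equation}\label{expansion}
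w(z+y,t)=Q(y)+o(|y|^2)\qquad\text{as }y\to0 .
\end{equation}
The set of such points is denoted by $\Sigma_t$, and $\Sigma=\bigcup_t\Sigma_t$.
\end{defin}

\begin{theorem}\label{thm:sing}
Let the assumptions of Theorem~\ref{thm:lip} and condition \eqref{fholder} hold. Then
\begin{itemize}
\item[(i)] for every $t$, near each point of $\Gamma_t\setminus\Sigma_t$ the set $\Gamma_t$ is a $C^{1,\beta}$ hypersurface for some $\beta>0$;
\item[(ii)] $\Sigma$ is contained in countably many $(d-1)$-dimensional Lipschitz graphs;
\item[(iii)] $\mathcal H^{d-2}(\Sigma_t)=0$ for almost every $t$. In particular, if $d=2$, then $\Sigma_t$ is empty for almost every $t$.
\end{itemize}
\end{theorem}

We use Caffarelli's alternative \cite{C98}, in the version for a H\"older right-hand side proved in \cite[Theorem 1.1 and \S4]{FGS}.

\begin{prop}\label{prop:caff}
Let $u\geqslant0$ be a $W^{2,q}$ solution of $\Delta u=k\chi_{\{u>0\}}$ near $x_0\in\partial\{u>0\}$, where $k$ is positive and H\"older continuous. Then either $\partial\{u>0\}$ is a $C^{1,\beta}$ hypersurface near $x_0$ for some $\beta>0$, or $u(x_0+x)=Q(x)+o(|x|^2)$ with a non-negative quadratic form $Q$ such that $\Delta Q=k(x_0)$.
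\end{prop}

To apply it we must show that $F$ is H\"older continuous, although its integrand jumps across the interface.

\begin{lemma}\label{lem:F}
Under the assumptions of Theorem~\ref{thm:sing}, $F(t)$ is locally H\"older continuous in $\mathcal O$ for every $t$, and $F(t)=0$ on $\Gamma_t$.
\end{lemma}

\begin{proof}
Let $W(t)=\int_0^tw(s)\,ds$. Integration by parts in \eqref{obst} gives
\begin{equation}\label{FW}
F(t)=L_t'W(t)-\int_0^tL_s''W(s)\,ds-\int_{\min\{\theta,t\}}^tgm\,ds .
\end{equation}
Integrating the equation $L_sw=m\chi+F$ over $s\in(0,t)$, we obtain
\begin{equation}\label{Weq}
L_tW(t)=k(t)+\int_0^tM_{t,s}W(s)\,ds,
\end{equation}
where
$$
M_{t,s}=2L_s'-(t-s)L_s'',\qquad
k(y,t)=\int_{\min\{\theta(y),t\}}^tm(y,s)\big(1-(t-s)g(y,s)\big)\,ds .
$$

Let $\zeta\in C_c^\infty(\mathcal O)$. By Theorem~\ref{thm:lip}, \eqref{mholder} and \eqref{fholder}, the function $\zeta k$ is H\"older continuous in $y$ uniformly in $t$. It is also Lipschitz in $t$. By interpolation, $\zeta k\in C([0,T];C^{\gamma}(\overline{\mathcal B}))$ for some $\gamma\in(0,1/2]$. The function $\zeta W$ satisfies \eqref{Weq} with $k$ replaced by
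$$
\zeta k(t)+[L_t,\zeta]W(t)-\int_0^t[M_{t,s},\zeta]W(s)\,ds .
$$
The commutators are operators of first order. By \eqref{wreg}, the whole expression therefore belongs to $C([0,T];C^\gamma(\overline{\mathcal B}))$. Lemma~\ref{lem:volt} gives $\zeta W\in C([0,T];C^{2,\gamma}(\overline{\mathcal B}))$. Each term in \eqref{FW} is thus locally H\"older continuous in $\mathcal O$.

If $z\in\Gamma_t$, then $\theta(z)=t$. Lemma~\ref{lem:growth} with $y_0=z$ gives $\|F(t)\|_{z,r}\to0$ as $r\to0$, so $F(z,t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
\textbf{Part (i).} By Lemma~\ref{lem:obst}, $F(t)=0$ almost everywhere on $\{w(t)=0\}$. Hence $L_tw=(m+F)\chi$. By Lemma~\ref{lem:F}, the function $m+F$ is H\"older continuous and positive near each point of $\Gamma_t$. We apply Proposition~\ref{prop:caff} to $w(t)\circ X_t^{-1}$. Both the $C^{1,\beta}$ property and the existence of an expansion \eqref{expansion} are preserved by smooth diffeomorphisms.

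\textbf{Part (ii).} Let $z\in\Sigma$. The form in \eqref{expansion} satisfies $Q(y)\geqslant c\,(e_z\cdot y)^2$ for some unit vector $e_z$ and some $c>0$. Hence for every $\delta>0$ there is $r>0$ such that
\begin{equation}\label{cone}
\theta(z+y)<\theta(z)\qquad\text{if }0<|y|<r\ \text{ and }\ |e_z\cdot y|\geqslant\delta|y| .
\end{equation}
Choose finitely many unit vectors $e^i$ forming a $1/4$-net of the sphere. For $j\in\mathbb N$, let $\Sigma^{i,j}$ consist of those $z\in\Sigma$ for which
$$
\theta(z+y)<\theta(z)\qquad\text{whenever }0<|y|<1/j\ \text{ and }\ |e^i\cdot y|\geqslant|y|/2 .
$$
By \eqref{cone} with $\delta=1/4$, these sets cover $\Sigma$. If $z,z'\in\Sigma^{i,j}$ and $0<|z-z'|<1/j$, then
$$
|e^i\cdot(z-z')|<|z-z'|/2,
$$
since otherwise $\theta(z)<\theta(z')<\theta(z)$. So every subset of $\Sigma^{i,j}$ of diameter less than $1/j$ lies on a Lipschitz graph over the hyperplane orthogonal to $e^i$.

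\textbf{Part (iii).} We follow the scheme of Monneau \cite{M03}. Let $z\in\Sigma$, and let $N$ be a Lipschitz constant of $\theta$ near $z$. Given $\delta\in(0,1/2]$ and a small $y\neq0$, put $y'=y\pm2\delta|y|e_z$, with the plus sign exactly when $e_z\cdot y\geqslant0$. Then $|e_z\cdot y'|\geqslant2\delta|y|\geqslant\delta|y'|$. By \eqref{cone},
$$
\theta(z+y)\leqslant\theta(z+y')+2N\delta|y|\leqslant\theta(z)+2N\delta|y| .
$$
Since $\delta$ is arbitrary,
\begin{equation}\label{flat}
\theta(z+y)\leqslant\theta(z)+o(|y|)\qquad\text{as }y\to0 .
\end{equation}

Let $\Psi:\mathbb R^{d-1}\to\mathbb R^d$ parametrize one of the graphs in (ii). The function $\theta\circ\Psi$ is locally Lipschitz in the open set $\Psi^{-1}(\mathcal O)$. Let $Z$ be the set of points of $\Psi^{-1}(\mathcal O)$ where it is not differentiable or has zero gradient. By \eqref{flat}, $\Psi^{-1}(\Sigma)\subset Z$. Rademacher's theorem and the coarea formula give
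$$
\int_0^T\mathcal H^{d-2}\big(Z\cap\{\theta\circ\Psi=t\}\big)\,dt=\int_Z|\nabla(\theta\circ\Psi)|=0 .
$$
Thus, for almost every $t$, the part of $\Sigma_t$ on this graph is $\mathcal H^{d-2}$-null. There are countably many graphs, and (iii) follows. For $d=2$ we use that $\mathcal H^0$ is the counting measure.
\end{proof}

\section{The case of patch initial data}\label{sec:patch}

Let $\rho_0=\chi_{\Omega_0}$, where $\Omega_0$ is a bounded open set with an interior touching ball at each boundary point. Take $U=\mathbb R^d\setminus\overline{\Omega}_0$. We show that the preceding results then describe the whole interface.

By Lemma~\ref{lem:mono}, $\rho(t)=1$ in $\Omega_0$, and $-L_tp\geqslant g_0$ there for almost every $t$. Let $B_r(y_1)\subset\Omega_0$, and put $\varphi=c\,(r^2-|y-y_1|^2)$. We take $c$ so small that $-L_t\varphi\leqslant g_0$ in this ball for all $t$. Comparison gives $p\geqslant\varphi$, and hence $w(t)\geqslant t\varphi$, in $B_r(y_1)$. Since $\nabla w$ vanishes at the zeros of $w$, it follows that $w(t)>0$ in the closed ball for every $t>0$. Therefore $\theta=0$ on $\overline{\Omega}_0$.

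Consequently, for $0<t<T$ each point of $\partial\{\theta<t\}$ lies in $U$. At such a point $m=1$ and $\theta_-\leqslant t<T$, so it belongs to $\mathcal O$. Together with Lemma~\ref{lem:obst} and Theorems~\ref{thm:lip} and~\ref{thm:sing}, this gives our last result.

\begin{theorem}\label{thm:patch}
Let the assumptions of Theorem~\ref{thm:sing} hold, with $\rho_0=\chi_{\Omega_0}$ as above. Then for $0<t<T$ the density, in the original coordinates, is the indicator of the bounded open set $\Omega_t=X_t(\{\theta<t\})$. The hitting time is locally Lipschitz in $\{\theta<T\}\setminus\overline{\Omega}_0$.

For almost every $t$, the boundary $\partial\Omega_t$ is locally a $C^{1,\beta}$ hypersurface outside a set of $\mathcal H^{d-2}$ measure zero. If $d=2$, then for almost every $t$ it is a finite union of disjoint closed $C^{1,\beta}$ curves.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:patch} covers both models from the introduction. In \eqref{tumour}, let the initial nutrient $n_0$ be bounded and uniformly H\"older continuous, with $\inf n_0>0$, and let $n$ be the bounded solution. The maximum principle gives $e^{-T}\inf n_0\leqslant n\leqslant\sup n_0$, so \eqref{compress} holds. Duhamel's formula gives \eqref{fholder}. For crowd motion, it suffices that $V$ be smooth, with bounded Hessian and $\inf\Delta V>0$.
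\end{remark}

\end{document}
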